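# Quantum relational Hoare logic: completeness without termination, the frame rule, and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete relational logic for all quantum while-programs, terminating or not. It allows infinite dimensions, unbounded assertions, side conditions on inputs, and any closed convex class of couplings, including separable ones. We characterise the judgments that survive every frame. Finally, we show that validity in finite dimension is ∀ℝ-complete for arbitrary couplings and ∀∃ℝ-complete for separable couplings.

## 1. Previous work and new results

Barthe, Hsu, Ying, Yu and Zhou [1] introduced the logic rqPD. Its judgment $\Gamma\models S_1\sim S_2:A\Rightarrow B$ says that, for every joint input $\rho$ satisfying the side conditions $\Gamma$, the two outputs have a coupling $\sigma$ with
$$\operatorname{tr}(A\rho)\le \operatorname{tr}(B\sigma)+\operatorname{tr}\rho-\operatorname{tr}\sigma. \tag{1}$$
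Their main theorem [1, Theorem 5.1] asserts soundness of a proof system, and they leave completeness open. Unruh [2] and Li and Unruh [3] gave sound logics based on *separable* couplings.

The best previous completeness results are the following.

- Barthe, Gao, Wang and Zhou [4] introduced a duality rule. They proved completeness for finite-dimensional, almost surely terminating (AST) programs with bounded postconditions.
- Barthe et al. [5] extended this to infinite-dimensional and classical-quantum programs and to unbounded assertions. All their logics are restricted to AST programs.

Neither result covers separable couplings or the full class of judgments in [1]. We prove three theorems, stated formally in Sections 3–5.

1. **Completeness.** One proof system is sound and complete for all programs, all side conditions and every closed convex class of couplings. This covers the settings of [4, 5], removes their termination hypothesis, and includes every judgment of [1]. To our knowledge it is also the first completeness theorem for separable couplings.
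2. **Frames.** A judgment over arbitrary inputs and couplings survives every frame if and only if a single quantum channel produces its couplings. One explicit projective frame tests this.
3. **Complexity.** Validity in rqPD is ∀ℝ-complete. With separable inputs and couplings it is ∀∃ℝ-complete.

The appendix of [1] states that rqPD validity can be checked in time polynomial in the dimension. The third result refutes this unless P = NP. We also show that the frame rule of [1] is unsound when its premise carries a measurement condition, so its soundness theorem needs a restriction.

As in [4, 5], completeness is relative to inequalities between assertions, and the duality rule has infinitely many premises. "Separable" means lying in the closed convex hull of the product states. This agrees with [2, 3] in finite dimension. In infinite dimension those papers use countable sums of product states, a non-closed class that we do not treat.

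## 2. Programs and judgments

Hilbert spaces have finite or countable dimension. States are positive operators of trace one, with the trace-norm topology. Channels are completely positive trace-preserving maps, and $\mathcal E^*$ denotes the dual of $\mathcal E$. The marginals of a bipartite $\rho$ are $\rho_1,\rho_2$. We identify closed subspaces with their projectors.

Programs are
$$S::=\mathcal E\mid S;S\mid \mathbf{if}\ (\square m\cdot M=m\to S_m)\ \mathbf{fi}\mid \mathbf{while}\ M=1\ \mathbf{do}\ S\ \mathbf{od}.$$
Here $\mathcal E$ is any channel, which covers skip, initialisation and unitaries. As in [1], it may change the state space. Measurements have at most countably many outcomes.

Put $\mathcal M_m(\rho)=M_m\rho M_m^\dagger$. Sequencing denotes composition, a conditional denotes $\sum_m[\![S_m]\!]\mathcal M_m$, and a loop denotes $\sum_{k\ge0}\mathcal M_0([\![S]\!]\mathcal M_1)^k$.

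Following [3, 6], we record divergence in an extra dimension. If $S$ has output space $\mathcal H'$, then
$$\widehat S(\rho)=[\![S]\!](\rho)\ \oplus\ \big(\operatorname{tr}\rho-\operatorname{tr}[\![S]\!](\rho)\big)\,|\bot\rangle\langle\bot|$$
is a channel into $\widehat{\mathcal H}'=\mathcal H'\oplus\mathbb C|\bot\rangle$.

An **assertion** is a function $Q(\sigma)=\sup_n\operatorname{tr}(Q_n\sigma)$ on states, where $Q_1\le Q_2\le\cdots$ are bounded self-adjoint operators. Assertions are affine, lower semicontinuous, bounded below and closed under addition. They include bounded observables and, by spectral truncation, the unbounded and infinite-valued assertions of [4, 5]. For a subspace $B$, the choice $Q_n=n(I-B)$ gives the assertion $[B]$, equal to $0$ on states supported in $B$ and $+\infty$ elsewhere.

**Definition.** Let $\Gamma$ be any set of input states on $\mathcal H_1\otimes\mathcal H_2$. Let $\mathcal K$ be a closed convex set of states on $\widehat{\mathcal H}'_1\otimes\widehat{\mathcal H}'_2$. We write
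$$\Gamma\models_{\mathcal K}\{P\}\,S_1\sim S_2\,\{Q\}$$
if, for every $\rho\in\Gamma$ with $P(\rho)<\infty$, there is $\sigma\in\mathcal K$ with $\sigma_i=\widehat S_i(\rho_i)$ for $i=1,2$ and $Q(\sigma)\le P(\rho)$.

### Earlier judgments as special cases

Let $\Pi$ project onto the subspace where exactly one side is $\bot$. For an assertion $Q$ on $\mathcal H_1'\otimes\mathcal H_2'$, let $Q^0$ be given by the operators $Q_n\oplus0$, and put $Q^{=}=Q^0+[I-\Pi]$.

Write $\alpha=[\![S_1]\!](\rho_1)$ and $\beta=[\![S_2]\!](\rho_2)$. In a coupling of $\widehat S_1(\rho_1)$ and $\widehat S_2(\rho_2)$, measure on each side whether the state is $\bot$. This preserves the marginals, separability, and the values of $Q^0$ and $Q^=$. The resulting block-diagonal couplings are exactly those with four positive blocks
$$\sigma,\qquad \alpha-\sigma_1,\qquad \beta-\sigma_2,\qquad 1-\operatorname{tr}\alpha-\operatorname{tr}\beta+\operatorname{tr}\sigma .$$
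Positivity of these blocks is the definition of a *partial coupling* $\sigma$ in [4]. The middle blocks vanish exactly when $\sigma$ is a coupling of $\alpha$ and $\beta$. The whole state is separable exactly when $\sigma$ is.

Subnormalised inputs reduce to states by scaling. We therefore obtain these special cases.

| Semantics | $\Gamma$ | $\mathcal K$ | Pre | Post |
|---|---|---|---|---|
| rqPD, equation (1) | its side conditions | all | $I-A$ | $(I-B)^=$ |
| projective rqPD | all | all | $[A]$ | $[B]^=$ |
| [4], and [5] for AST programs | all | all | $P$ | $Q^0$ |
| projective, separable couplings | separable | separable | $[A]$ | $[B]^=$ |

Expectations in the style of [3] enter with a minus sign. Classical variables are handled by restricting $\Gamma$ and $\mathcal K$ to states that are block diagonal in those variables, which is a closed convex condition.

## 3. A complete proof system

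### 3.1 The rules

We use unary triples $\{X\}S\{Y\}$ in which $X,Y$ are bounded self-adjoint operators of arbitrary sign.

**(Op)** $\{\mathcal E^*(Y)\}\,\mathcal E\,\{Y\}$.

**(Seq)** From $\{X\}S\{Z\}$ and $\{Z\}S'\{Y\}$, infer $\{X\}S;S'\{Y\}$.

**(If)** From $\{X_m\}S_m\{Y\}$ for all $m$, with $\sup_m\|X_m\|<\infty$, infer $\{\sum_mM_m^\dagger X_mM_m\}\,\mathbf{if}\cdots\mathbf{fi}\,\{Y\}$.

**(While)** Infer $\{J\}\,\mathbf{while}\ M=1\ \mathbf{do}\ S\ \mathbf{od}\,\{Y\}$ from the following premises:

- $\{J'\}S\{J\}$ and $M_0^\dagger YM_0+M_1^\dagger J'M_1\le J$;
- $\{R_n'\}S\{R_n\}$ and $M_1^\dagger R_n'M_1\le R_{n+1}$, for all $n\ge0$;
- $-R_0\le J$, and $R_n\to0$ weakly.

The sequence $(R_n)$ adapts the ranking assertions used for total correctness [7]. It is needed because $J$ may be negative: without it, an everywhere divergent loop would satisfy $\{-I\}\cdots\{0\}$. It does not force termination.

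A **test** for $(\mathcal K,Q)$ is a pair of bounded self-adjoint operators $Y_i$ on $\widehat{\mathcal H}'_i$ such that
$$\operatorname{tr}(Y_1\sigma_1)+\operatorname{tr}(Y_2\sigma_2)\le Q(\sigma)\qquad\text{for all }\sigma\in\mathcal K.$$
Put $y_i=\langle\bot|Y_i|\bot\rangle$, and let $Y_i^\circ$ be the compression of $Y_i-y_iI$ to $\mathcal H_i'$. The only relational rule extends the duality rule of [4].

**(Dual)** Infer $\Gamma\vdash_{\mathcal K}\{P\}S_1\sim S_2\{Q\}$ if, for every test $(Y_1,Y_2)$, there are derivable triples $\{X_i\}S_i\{Y_i^\circ\}$ with
$$\operatorname{tr}(X_1\rho_1)+\operatorname{tr}(X_2\rho_2)+y_1+y_2\le P(\rho)\qquad\text{for all }\rho\in\Gamma .$$

**Theorem 1.** For all programs $S_1,S_2$, all assertions $P,Q$, every $\Gamma$ and every closed convex $\mathcal K$,
$$\Gamma\vdash_{\mathcal K}\{P\}S_1\sim S_2\{Q\}\iff\Gamma\models_{\mathcal K}\{P\}S_1\sim S_2\{Q\}.$$

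### 3.2 Proof

We begin with a standard compactness fact.

**Lemma 1.** If both marginals of a sequence of bipartite states $\sigma^n$ converge, then $\sigma^n$ has a convergent subsequence. In particular, the couplings of two states form a compact set.

*Proof.* Given $\varepsilon>0$, choose finite-rank projectors $p_i$ with $\operatorname{tr}(p_i\sigma^n_i)\ge1-\varepsilon$ for all $n$. For $p=p_1\otimes p_2$ we have $\operatorname{tr}((I-p)\sigma^n)\le2\varepsilon$. Cauchy–Schwarz gives $\|\sigma^n-p\sigma^np\|_1\le2\sqrt{2\varepsilon}$. The operators $p\sigma^np$ lie in a bounded finite-dimensional set, so the sequence is totally bounded. ∎

**Lemma 2.** Let $\alpha,\beta$ be states and $r\in\mathbb R$. There is $\sigma\in\mathcal K$ with marginals $\alpha,\beta$ and $Q(\sigma)\le r$ if and only if $\operatorname{tr}(Y_1\alpha)+\operatorname{tr}(Y_2\beta)\le r$ for every test.

*Proof.* Necessity is immediate. For sufficiency, consider
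$$Z=\{(\sigma_1,\sigma_2,t):\sigma\in\mathcal K,\ t\in\mathbb R,\ Q(\sigma)\le t\}.$$
This set is convex. It is closed by Lemma 1, closedness of $\mathcal K$ and lower semicontinuity of $Q$. Suppose $(\alpha,\beta,r)\notin Z$. We find a test whose value at $(\alpha,\beta)$ exceeds $r$.

If $Z$ is empty, every pair is a test and we are done. Otherwise Hahn–Banach gives bounded self-adjoint $Y_1,Y_2$ and $\lambda\in\mathbb R$ with
$$\operatorname{tr}(Y_1\sigma_1)+\operatorname{tr}(Y_2\sigma_2)-\lambda t\ \le\ 0\ <\ \operatorname{tr}(Y_1\alpha)+\operatorname{tr}(Y_2\beta)-\lambda r$$
for all points of $Z$. The separating constant has been absorbed into $Y_1$. Letting $t\to\infty$ shows $\lambda\ge0$.

If $\lambda>0$, take the test $(Y_1/\lambda,Y_2/\lambda)$. If $\lambda=0$, let $q$ be a lower bound for $Q$. Then $(kY_1+qI,kY_2)$ is a test for every $k>0$, and its value at $(\alpha,\beta)$ tends to infinity. ∎

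**Lemma 3.** (i) If $\{X\}S\{Y\}$ is derivable, then $[\![S]\!]^*(Y)\le X$. (ii) The triple $\{[\![S]\!]^*(Y)\}S\{Y\}$ is always derivable.

*Proof.* Use induction on derivations for (i) and on programs for (ii). Only loops need an argument. Let $W$ be a loop with body $S$, and put $T(Z)=M_1^\dagger[\![S]\!]^*(Z)M_1$. The map $T$ is positive and normal, and
$$[\![W]\!]^*(Y)=\sum_{k\ge0}T^k(M_0^\dagger YM_0),$$
with weak convergence.

(i) The premises and the induction hypothesis give $J\ge M_0^\dagger YM_0+T(J)$ and $T(R_n)\le R_{n+1}$. Hence $T^n(J)\ge-T^n(R_0)\ge-R_n$, and
$$J\ \ge\ \sum_{k<n}T^k(M_0^\dagger YM_0)+T^n(J)\ \ge\ \sum_{k<n}T^k(M_0^\dagger YM_0)-R_n .$$
Let $n\to\infty$.

(ii) Take
$$J=[\![W]\!]^*(Y),\qquad R_n=\|Y\|\sum_{k\ge n}T^k(M_0^\dagger M_0),$$
together with $J'=[\![S]\!]^*(J)$ and $R_n'=[\![S]\!]^*(R_n)$. The triples for $S$ are derivable by induction, and the first two inequalities of (While) are equalities. Since $Y\ge-\|Y\|I$, we have $J\ge-R_0$. Finally, $R_n$ is the tail of a weakly convergent series, whether or not $W$ terminates. ∎

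*Proof of Theorem 1.* For every test and every input state,
$$\operatorname{tr}\big(Y_i\widehat S_i(\rho_i)\big)=\operatorname{tr}\big([\![S_i]\!]^*(Y_i^\circ)\rho_i\big)+y_i .$$
Apply Lemma 2 with $r=P(\rho)$ whenever this is finite. It shows that validity is equivalent to
$$\sum_{i=1,2}\Big(\operatorname{tr}\big([\![S_i]\!]^*(Y_i^\circ)\rho_i\big)+y_i\Big)\le P(\rho)\quad\text{for all tests and all }\rho\in\Gamma. \tag{2}$$
By Lemma 3(i), the premises of (Dual) imply (2). By Lemma 3(ii), condition (2) supplies those premises with $X_i=[\![S_i]\!]^*(Y_i^\circ)$. ∎

## 4. The frame rule

### 4.1 A correction to rqPD

The rule (Frame) of [1] passes from $\Gamma\vdash S_1\sim S_2:A\Rightarrow B$ to $A\otimes C\Rightarrow B\otimes C$. It keeps $\Gamma$ and adds the condition that the input is separable between the program variables and those of $C$.

**Proposition.** This rule is unsound when $\Gamma$ contains a measurement condition.

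*Proof.* Let $S$ measure a qubit $q$ in the computational basis, with skip in both branches. Put $E=|00\rangle\langle00|+|11\rangle\langle11|$. Let $\Gamma$ be the condition $M\approx M$, which says that the two outcome distributions agree.

The rules (IF1) and (Skip) of [1] derive $\Gamma\vdash S\sim S:I\Rightarrow E$. The branch couplings required by (IF1) are $p_m|mm\rangle\langle mm|$, where $p_m$ is the common probability of outcome $m$. Now apply (Frame) with $C=E$ on fresh qubits $v_1,v_2$.

For a uniformly random bit $b$, take the classical input $q_1=v_1=v_2=b$ and $q_2=1-b$. It satisfies both side conditions, and $I\otimes E$ has expectation $1$. The output marginals force $q_1=v_1$ and $q_2\ne v_2$. So $E\otimes E$ has expectation $0$ in every coupling, and (1) fails. ∎

The proof in [1] assumes that each term of a separable decomposition inherits $\Gamma$. That step is harmless when the premise has no side conditions.

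### 4.2 The judgments that survive all frames

Here all inputs and all couplings are allowed. Let $\Phi_i$ be a channel from $\mathcal H_i$ to $\mathcal G_i$. Let $P$ and $Q$ be assertions on $\mathcal H=\mathcal H_1\otimes\mathcal H_2$ and $\mathcal G=\mathcal G_1\otimes\mathcal G_2$. For AST programs take $\Phi_i=[\![S_i]\!]$. For general programs take $\Phi_i=\widehat S_i$, so that frame registers persist on divergence.

A *frame* is an assertion $F$ on an auxiliary space $\mathcal R=\mathcal R_1\otimes\mathcal R_2$. The judgment **survives $F$** if, for every state $\tau$ on $\mathcal H\otimes\mathcal R$ with $P(\tau_{\mathcal H})+F(\tau_{\mathcal R})<\infty$, there is a state $\sigma$ on $\mathcal G\otimes\mathcal R$ with
$$\sigma_{\mathcal G_i\mathcal R_i}=(\Phi_i\otimes\mathrm{id})(\tau_{\mathcal H_i\mathcal R_i}),\qquad Q(\sigma_{\mathcal G})+F(\sigma_{\mathcal R})\le P(\tau_{\mathcal H})+F(\tau_{\mathcal R}).$$
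Since $[A]+[C]=[A\otimes C]$, this includes the usual projective frames.

We single out one frame. Let $\widetilde{\mathcal H}$ be a copy of $\mathcal H$, and put $\mathcal R_1=\mathcal R_2=\widetilde{\mathcal H}\oplus\mathbb C|\varnothing\rangle$. Let $C_*$ be the range of the isometry
$$Uv=\tfrac1{\sqrt2}\big(v\otimes|\varnothing\rangle+|\varnothing\rangle\otimes v\big),\qquad v\in\widetilde{\mathcal H}.$$
This is the standard dilation of the 50% erasure channel.

**Theorem 2.** The following are equivalent.

- (a) The judgment survives every frame.
- (b) The judgment survives $[C_*]$.
- (c) There is a channel $\Lambda$ from $\mathcal H$ to $\mathcal G$ such that, whenever $P(\rho)<\infty$, the state $\Lambda(\rho)$ has marginals $\Phi_i(\rho_i)$ and $Q(\Lambda(\rho))\le P(\rho)$.

Unruh [2] considered a "uniform" definition of validity in the spirit of (c). Theorem 2 shows that, with entangled inputs, the frame rule forces this definition.

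*Proof.* If $P$ is identically infinite, all three statements hold, so assume it is not.

Let $(P_n)$ define $P$. The vectors $v$ with $\sup_n\|(P_n-P_1)^{1/2}v\|<\infty$ form a linear subspace $D_0$. Let $D$ be its closure. If $P(\rho)<\infty$, each eigenvector of $\rho$ with nonzero eigenvalue lies in $D_0$, so $\rho$ is supported in $D$. Mixing a dense sequence of unit vectors of $D_0$, with sufficiently fast decreasing positive weights, gives a state $\rho^0$ with support $D$ and $P(\rho^0)<\infty$.

Let $\mathcal L$ be the set of channels $\Lambda$ from $D$ to $\mathcal G$ such that
$$\Lambda(\rho)_i=\Phi_i(\rho_i)\qquad(i=1,2)\quad\text{for all states }\rho\text{ on }D. \tag{3}$$
It is convex and contains the restriction of $\Phi_1\otimes\Phi_2$.

**(c)⇒(a).** The operators $vv^\dagger$ with $v\in D_0$ span a dense subspace of the trace class of $D$. So (3) holds for $\Lambda$ as an identity of linear maps, and it remains true after tensoring with an identity map. Every relevant $\tau$ is supported in $D\otimes\mathcal R$. Hence $\sigma=(\Lambda\otimes\mathrm{id})(\tau)$ has the required marginals. Also $\sigma_{\mathcal R}=\tau_{\mathcal R}$ and $\sigma_{\mathcal G}=\Lambda(\tau_{\mathcal H})$, which gives the inequality.

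**(a)⇒(b)** is trivial.

**(b)⇒(c), step 1.** *If $\rho$ has support $D$ and $P(\rho)<\infty$, then some $\Lambda\in\mathcal L$ satisfies $Q(\Lambda(\rho))\le P(\rho)$.*

Purify $\rho$ as $\psi=\sum_j\sqrt{\lambda_j}\,e_j\otimes f_j\in D\otimes\widetilde{\mathcal H}$. Here all $\lambda_j>0$, the $e_j$ form an orthonormal basis of $D$, and the $f_j$ are orthonormal. Apply (b) to the input $(I\otimes U)\psi$.

The output is supported in $\mathcal G\otimes C_*$. It therefore equals $(I\otimes U)\omega(I\otimes U)^\dagger$ for a state $\omega$ on $\mathcal G\otimes\widetilde{\mathcal H}$, and $Q(\omega_{\mathcal G})\le P(\rho)$.

For every trace-class $X$, compressing either marginal of $UXU^\dagger$ to $\widetilde{\mathcal H}$ gives $X/2$. Applying this to the two marginal constraints yields
$$\omega_{\mathcal G_i\widetilde{\mathcal H}}=(\Phi_i\otimes\mathrm{id})\big((\psi\psi^\dagger)_{\mathcal H_i\widetilde{\mathcal H}}\big)\qquad(i=1,2). \tag{4}$$
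In particular $\omega_{\widetilde{\mathcal H}}=\sum_j\lambda_jf_jf_j^\dagger$. A purification of $\omega$ with environment $\mathcal N$ thus has the form $\sum_j\sqrt{\lambda_j}\,g_j\otimes f_j$, with orthonormal $g_j\in\mathcal G\otimes\mathcal N$.

Define an isometry by $Ve_j=g_j$, and put $\Lambda(X)=\operatorname{tr}_{\mathcal N}(VXV^\dagger)$. Then $\omega=(\Lambda\otimes\mathrm{id})(\psi\psi^\dagger)$. Take the $(f_j,f_k)$ block of (4) and divide by $\sqrt{\lambda_j\lambda_k}$. This gives the linear identity (3) on each $e_je_k^\dagger$, so $\Lambda\in\mathcal L$. Finally, $\Lambda(\rho)=\omega_{\mathcal G}$.

**Step 2.** We remove the dependence of $\Lambda$ on $\rho$ by a minimax argument. Give $\mathcal L$ the topology of pointwise convergence on states. Pointwise limits of channels are channels, so $\mathcal L$ is a closed subset of a product of coupling sets. It is compact by Lemma 1 and Tychonoff's theorem.

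It therefore suffices to satisfy any finite number of the closed conditions $\operatorname{tr}(Q_n\Lambda(\rho))\le P(\rho)$. Since $Q_n$ increases, we may fix one $n$ and states $\rho^1,\dots,\rho^m$ with finite $P$. Suppose these conditions have no common solution. Then the compact convex set
$$\Big\{\big(\operatorname{tr}(Q_n\Lambda(\rho^j))-P(\rho^j)\big)_{j=1}^m:\Lambda\in\mathcal L\Big\}$$
misses the nonpositive orthant. Separation gives a probability vector $w$ and $\eta>0$ such that $\bar\rho=\sum_jw_j\rho^j$ satisfies
$$\operatorname{tr}(Q_n\Lambda(\bar\rho))-P(\bar\rho)\ge\eta\qquad\text{for all }\Lambda\in\mathcal L.$$
For the state $(1-t)\bar\rho+t\rho^0$, the same difference is at least $(1-t)\eta-t(\|Q_n\|+|P(\rho^0)|)$. This is positive for small $t>0$. That state has support $D$, contradicting step 1.

So one $\Lambda\in\mathcal L$ satisfies all the conditions. Extend it to $\mathcal H$ by measuring $\{D,D^\perp\}$ and returning a fixed state on $D^\perp$. ∎

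For AST programs and $P=I-A$, $Q=I-B$, condition (c) gives $A\le\Lambda^*(B)$. Hence $A\otimes C\le(\Lambda\otimes\mathrm{id})^*(B\otimes C)$ for every $C\ge0$. For these judgments the conclusion of the rqPD frame rule holds with no separability condition.

**Example.** Even the judgment "equal inputs give equal outputs" can fail (c). Let $S$ act on a qutrit $q$ and a qubit $b$ by resetting $b$ to $|0\rangle$. Let $\mathrm{Sym}$ be the subspace fixed by swapping the two memories. Two states have a coupling supported in $\mathrm{Sym}$ exactly when they are equal [1, Proposition 3.2]. So $\{[\mathrm{Sym}]\}S\sim S\{[\mathrm{Sym}]\}$ is valid.

Add an unused qutrit $r$ on the left, with $F=0$. As input, take the totally antisymmetric state of $q_1,q_2,r$, tensored with the singlet on $b_1,b_2$. This input satisfies $\mathrm{Sym}$.

An output coupling must have $b_1=b_2=0$, so every vector in its support is fixed by the swap $(q_1\,q_2)$. The left marginal forces the same vector to be negated by $(q_1\,r)$. The product of these swaps has order three and acts on the vector as $-1$, so the vector is zero. No coupling exists.

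## 5. The complexity of validity

In this section dimensions are finite. All operators and channels are given as matrices over $\mathbb Q(i)$ on the full state spaces.

The classes ∀ℝ and ∀∃ℝ consist of the problems reducible in polynomial time to the truth of universal, respectively ∀∃, sentences over the reals. They satisfy coNP ⊆ ∀ℝ ⊆ ∀∃ℝ.

**Theorem 3.**

- (a) Validity of rqPD judgments (1), with loops and side conditions allowed, is ∀ℝ-complete.
- (b) If inputs and couplings are required to be separable, validity is ∀∃ℝ-complete.

Both lower bounds hold with no further side conditions, with $A=I$, with $B$ a projector, and with each program a single channel.

Consequently, unless NP = coNP, no sound and complete system for rqPD has polynomial-size proofs checkable in polynomial time. By contrast, for Hermitian or projective assertions, Theorem 2(c) is one semidefinite feasibility problem in the Choi matrix of $\Lambda$.

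Part (a) is related to containment of spectrahedra, which is known to be coNP-hard [11]. Our reductions use three published facts.

**(F1)** It is ∃ℝ-hard to decide whether integer polynomials of degree at most two have a common zero in the unit ball [8, Lemma 3.9].

**(F2)** Let $C\subset\mathbb R^\nu$, $\nu\ge2$, be a compact connected set defined by two polynomial equations, and let $g$ be a polynomial. Suppose all three polynomials have degree at most four and integer coefficients of absolute value at most $h$, where $h\ge2\nu+4$. If $\min_Cg>0$, then $\min_Cg\ge(2^{4-\nu/2}h4^\nu)^{-\nu8^\nu}$ [9, Theorem 1].

**(F3)** It is ∀∃ℝ-hard to decide sentences $\forall x\in[-1,1]^n\,\exists y\in[-1,1]^m\,\varphi(x,y)$, where $\varphi$ is an and/or combination of non-strict inequalities between arithmetic terms. This is the complement of the equality $\Sigma_2\mathbb R=\text{bc-}\Sigma_2^{<}\mathbb R$ in [10], derived there from work of Jungeblut, Kleist and Miltzow.

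### 5.1 Upper bounds

First, program semantics has a polynomial-size existential definition. Introduce a matrix variable for each subprogram. Sequencing and conditionals give polynomial equations.

For a loop, put $L=[\![S]\!]\mathcal M_1$. Its semantics $Z=\sum_k\mathcal M_0L^k$ is the unique matrix satisfying
$$Z(I-L)=\mathcal M_0,\qquad Z=Z'(I-L)\ \text{ for some }Z'.$$
The series satisfies the first equation. Each term $\mathcal M_0L^k=ZL^k(I-L)$ lies in the linear space described by the second condition, so the sum does too. For uniqueness, the difference $\Delta=Z''(I-L)$ of two solutions satisfies $\Delta L=\Delta$. Thus $k\Delta=Z''(I-L^k)$ for all $k$. The powers of $L$ are bounded, so $\Delta=0$.

The other conditions also have polynomial-size existential definitions.

- Positivity of a matrix means that it equals $N^\dagger N$ for some $N$.
- By Carathéodory's theorem, a separable operator in total dimension $d$ is a sum of at most $d^2$ unnormalised pure product states.
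- The measurement conditions of [1] are linear equations in $\rho$. For loops on spaces of dimensions $d_1,d_2$, the first $d_1^2+d_2^2$ equations suffice [1, Lemma 5.1]. Auxiliary variables name the iterates.

Part (b) is now in ∀∃ℝ directly from the definition of validity.

For (a), a pair $(Y_1,Y_2)$ is a test exactly when
$$(I-\Pi)\big(((I-B)\oplus0)-Y_1\otimes I-I\otimes Y_2\big)(I-\Pi)\ge0 .$$
So (2) is a universally quantified implication from existential hypotheses to a polynomial inequality. This is a universal sentence.

### 5.2 Hardness for arbitrary couplings

For the restricted instances in Theorem 3, validity says that the outputs always have a coupling supported in $B$.

Homogenise the system in (F1) with a variable $t$, and add the equation $\|x\|^2+s^2=t^2$. It follows that this problem is ∀ℝ-hard: given symmetric integer $n\times n$ matrices $A_j$ with $n\ge2$, decide whether
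$$\text{the forms }x^TA_jx\text{ have no common nonzero real zero.} \tag{5}$$

**Step 1: a matrix inequality.** Put $\Theta(X)=\sum_jA_jXA_j+(\operatorname{tr}X)I-X$. For real unit vectors $x,y$,
$$y^T\Theta(xx^T)y=\sum_j(y^TA_jx)^2+1-(x^Ty)^2\ge0 .$$
Equality holds exactly when $y=\pm x$ and $x$ is a common zero. Apply (F2) on the product of two unit spheres. It gives an efficiently computable, polynomially bounded integer $\ell\ge1$ such that the minimum is either $0$ or at least $2^{-2^\ell}$.

The entrywise real parts of states on $\mathbb C^n$ are exactly the convex combinations of the matrices $xx^T$ with $x$ a real unit vector. Hence (5) holds if and only if every state $\rho$ satisfies
$$\Theta(\operatorname{Re}\rho)\ge2^{-2^\ell}I. \tag{6}$$

**Step 2: an inclusion between measurement ranges.** We encode the small constant by Khachiyan's repeated-squaring device. Put $c=\sum_j\operatorname{tr}(A_j^2)+n+2\ell$.

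Consider a positive matrix $X$ whose diagonal blocks are an $n\times n$ block $Z$, $2\times2$ blocks $T_1,\dots,T_\ell$, and one scalar. Let $t_k$ be the lower right entry of $T_k$, and put $t_0=1/2$. Impose the linear equations
$$\operatorname{Re}T_k=\begin{pmatrix}1&t_{k-1}\\t_{k-1}&t_k\end{pmatrix},\qquad \operatorname{Re}Z+t_\ell I=\Theta(\operatorname{Re}\rho),\qquad\operatorname{tr}X=c. \tag{7}$$
Positivity gives $t_k\ge t_{k-1}^2$ and $\operatorname{Re}Z\ge0$, so (7) implies (6).

Conversely, given (6), take $X$ real and block diagonal, with $t_k=2^{-2^k}$ and $Z=\Theta(\operatorname{Re}\rho)-t_\ell I$. These blocks have total trace at most $c$, and the scalar supplies the remainder.

Write $X=c\xi$ with $\xi$ a state, and write constants as multiples of $\operatorname{tr}\rho$. Then (7) takes the form
$$\operatorname{tr}(H_j\xi)=\operatorname{tr}(G_j\rho)\qquad(j=1,\dots,r),$$
with rational real symmetric $G_j,H_j$. Choose a positive integer $\gamma$ bounding all their norms. Replace each such matrix $N$ by $(\gamma I+N)/(2\gamma r)$, which preserves the equations. Then put $G_0=I-\sum_{j\ge1}G_j$ and $H_0=I-\sum_{j\ge1}H_j$.

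Both families now consist of positive matrices summing to the identity. Condition (5) is equivalent to
$$\forall\text{ states }\rho\ \ \exists\text{ a state }\xi:\quad\operatorname{tr}(H_j\xi)=\operatorname{tr}(G_j\rho)\quad(j=0,\dots,r). \tag{8}$$

**Step 3: the judgment.** Factor $H_j=L_j^TL_j$ with rational rectangular $L_j$. This takes polynomial time: compute an $LDL^T$ factorisation, and write each positive pivot $a/b=ab/b^2$ as a sum of rational squares using the binary expansion of $ab$. Pad all $L_j$ to a common number $p$ of rows.

The left output space has basis $|0\rangle,\dots,|r\rangle,|*\rangle$. The right space is $\mathbb C^{r+1}\otimes\mathbb C^p$, of dimension $d$. Define the isometry $Wv=\sum_j|j\rangle\otimes(|j\rangle\otimes L_jv)$ and the projector
$$B=WW^\dagger+|*\rangle\langle*|\otimes I.$$
The two channels act on states by
$$\mathcal E_1(\rho)=\frac1d\sum_j\operatorname{tr}(G_j\rho)|j\rangle\langle j|+\Big(1-\frac1d\Big)|*\rangle\langle*|,\qquad\mathcal E_2(\rho')=\frac Id.$$
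The left marginal of $W\xi W^\dagger$ is $\sum_j\operatorname{tr}(H_j\xi)|j\rangle\langle j|$. So if $\xi$ satisfies (8) for $\rho$, then
$$\frac1d\Big(W\xi W^\dagger+|*\rangle\langle*|\otimes\big(I-(W\xi W^\dagger)_2\big)\Big)$$
is a coupling of the outputs supported in $B$.

Conversely, take such a coupling and compress its left factor to $|*\rangle^\perp$. The result is supported in the range of $W$, so it equals $W\xi W^\dagger/d$ for some $\xi\ge0$. Comparing left marginals gives the equations in (8). Summing them gives $\operatorname{tr}\xi=1$.

Thus $\mathcal E_1\sim\mathcal E_2:I\Rightarrow B$ is valid exactly when (5) holds. This proves (a).

### 5.3 Hardness for separable couplings

Let $\Psi$ be a sentence as in (F3), with $n\ge1$.

**Step 1: quadratic forms.** Replacing "and" by min and "or" by max turns $\varphi$ into one inequality $g(x,y)\ge0$. Introduce a variable for each node of the formula $g$. We write quadratic equations, using a fresh slack variable $s$ each time.

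- Arithmetic nodes give equations of degree at most two.
- The node $w=\max(w',w'')$ becomes $(w-w')(w-w'')=0$ and $2w-w'-w''=s^2$. For min, use $-s^2$.
- The remaining constraints are $g=s^2$, $x_j^2+s^2=1$ and $y_j^2+s^2=1$.

Add variables $a,b,p\in\mathbb R^{2n}$ and the equations
$$p_j=a_j^2+b_j^2\ \ (j\le 2n),\qquad\sum_jp_j=1,\qquad x_j(p_j+p_{n+j})=p_j-p_{n+j}\ \ (j\le n).$$
Every unit vector $u=a+ib\in\mathbb C^{2n}$ is compatible with some $x\in[-1,1]^n$. Every such $x$ is forced by some $u$: take $p_j=(1+x_j)/(2n)$ and $p_{n+j}=(1-x_j)/(2n)$. So $\Psi$ holds exactly when the system has a real solution for every unit $u$. Solvability does not depend on the phase of $u$.

Since $g$ is a formula with bounded inputs, every real solution $\zeta$ satisfies $\|\zeta\|^2\le c$ for an efficiently computable integer $c$ of polynomial bit length. Add $\|\zeta\|^2+s^2=c$ and homogenise all equations. The added equation ensures that the homogenising variable is nonzero in every nonzero real solution.

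We obtain integer quadratic forms $f_j$ in variables $z=(a,b,\dots)\in\mathbb R^N$. Define the complex-linear map $L:\mathbb C^N\to\mathbb C^{2n}$ by $Lz=(a+ib)/(1+i)$, so that $LL^\dagger=I$. Then $\Psi$ is equivalent to
$$\text{for every unit }u\in\mathbb C^{2n},\text{ the }f_j\text{ have a common real zero }z\ne0\text{ with }Lz\in\mathbb Cu. \tag{9}$$

**Step 2: the judgment.** The map
$$\Omega(\rho)=L^\dagger\rho L+(\operatorname{tr}\rho)(I-L^\dagger L)$$
is completely positive and multiplies traces by $\kappa=N-2n+1$. The operator $\Omega(uu^\dagger)$ is the projector onto $\{z:Lz\in\mathbb Cu\}$.

Both output spaces are $\mathbb Ce\oplus\mathbb C^N\oplus\mathbb C|*\rangle$, where $e$ is a unit vector. Put $\delta=1/(N+\kappa)$ and $E_*=|*\rangle\langle*|$. The two channels act on states by
$$\mathcal E_1(\rho)=\delta\Big(\tfrac12ee^\dagger\oplus\Omega(\rho)\oplus(N-\tfrac12)E_*\Big),\qquad\mathcal E_2(\rho')=\delta\Big(\tfrac12ee^\dagger\oplus I_N\oplus(\kappa-\tfrac12)E_*\Big).$$

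Write vectors of $\mathbb Ce\oplus\mathbb C^N$ as $v=te+z$. A complex quadratic form in $v$ is a linear functional of the symmetric tensor $v\otimes v$. Let $B_0$ be the space of symmetric tensors annihilated by the functionals of the forms $t^2-z^Tz$ and $f_j(z)$. Its product vectors are exactly the $v\otimes v$ with
$$t^2=z^Tz,\qquad f_j(z)=0\ \text{ for all }j. \tag{10}$$
Put
$$B=B_0\oplus(\mathbb C^N\otimes|*\rangle)\oplus(|*\rangle\otimes\mathbb C^N).$$
The projector onto $B$ is rational and computable in polynomial time.

**Step 3: condition (9) implies validity.** By convexity it suffices to treat left inputs $uu^\dagger$. Choose a real unit vector $z$ as in (9). The vectors $v_\pm=(\pm e+z)/\sqrt2$ satisfy (10).

Let $\theta$ be the equal mixture of the pure states $v_+\otimes v_+$ and $v_-\otimes v_-$. Both its marginals are $\frac12ee^\dagger+\frac12zz^\dagger$. Therefore
$$\delta\Big(\theta+\big(\Omega(uu^\dagger)-\tfrac12zz^\dagger\big)\otimes E_*+E_*\otimes\big(I_N-\tfrac12zz^\dagger\big)\Big)$$
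is a separable coupling of the outputs supported in $B$.

**Step 4: validity implies (9).** Take a separable coupling supported in $B$ for the left input $uu^\dagger$. Measure $\{E_*,I-E_*\}$ on both sides. This preserves the marginals and produces a state
$$\delta(\theta+\alpha\otimes E_*+E_*\otimes\beta),$$
where $\theta\ge0$ is separable and supported in $B_0$, and $\alpha,\beta\ge0$ act on $\mathbb C^N$.

The right marginal gives $\operatorname{tr}\alpha=\kappa-\frac12$. The left marginal gives
$$\theta_1+\alpha=\tfrac12ee^\dagger\oplus\Omega(uu^\dagger). \tag{11}$$
Hence $\operatorname{tr}\theta=1$ and $e^\dagger\theta_1e=\frac12$.

By separability, $\theta$ is a mixture of pure states $v\otimes v$, where each unit vector $v=te+z$ satisfies (10). By (11), each also satisfies $Lz\in\mathbb Cu$. For each one,
$$|t|^2=|z^Tz|\le\|z\|^2=1-|t|^2 .$$
The average of $|t|^2$ is $\frac12$, so $|t|^2=\frac12$ for all of them.

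Pick one such $v$ and multiply it by a phase so that $t>0$. Then $\sum_lz_l^2=\frac12=\sum_l|z_l|^2$. Taking real parts shows that $z$ is real. It is a nonzero common zero of the $f_j$ with $Lz\in\mathbb Cu$. This proves (9) and completes the proof of Theorem 3. ∎

## References

1. G. Barthe, J. Hsu, M. Ying, N. Yu, L. Zhou. *Relational proofs for quantum programs.* POPL 2020. arXiv:1901.05184.
2. D. Unruh. *Quantum relational Hoare logic.* POPL 2019. arXiv:1802.03188.
3. Y. Li, D. Unruh. *Quantum relational Hoare logic with expectations.* ICALP 2021. arXiv:1903.08357.
4. G. Barthe, M. Gao, T. Wang, L. Zhou. *Complete quantum relational Hoare logics from optimal transport duality.* LICS 2025. arXiv:2501.15238.
5. G. Barthe, M. Gao, J. K. A. Khan, M. Muis, I. Renison, K. Sakabe, M. Walter, Y. Xu, T. Yu, L. Zhou. *Complete relational logic for infinite-dimensional quantum programs with unbounded assertions.* LICS 2026. arXiv:2510.07051.
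6. M. Avanzini, G. Barthe, D. Davoli, B. Grégoire. *A quantitative probabilistic relational Hoare logic.* POPL 2025.
7. Y. Feng, M. Ying. *Quantum Hoare logic with classical variables.* ACM Transactions on Quantum Computing 2(4), 2021.
8. M. Schaefer. *Realizability of graphs and linkages.* In *Thirty Essays on Geometric Graph Theory*, Springer, 2013.
9. G. Jeronimo, D. Perrucci, E. Tsigaridas. *On the minimum of a polynomial function on a basic closed semialgebraic set and applications.* SIAM Journal on Optimization 23, 2013. arXiv:1112.0544.
10. M. Schaefer, D. Štefankovič. *Beyond the existential theory of the reals.* Theory of Computing Systems 68, 2024. We use the corrected version of arXiv:2210.00571.
11. K. Kellner, T. Theobald, C. Trabandt. *Containment problems for polytopes and spectrahedra.* SIAM Journal on Optimization 23, 2013. arXiv:1204.4313.
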